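# Frobenius orbit categories via mapping cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nájera Chávez proved that, under suitable hypotheses, the orbit category and the completed orbit category of a Frobenius category are again Frobenius. We give one short proof of both statements. An extension is the cokernel of a differential in an ordinary mapping cone, and a single homotopy identity makes this cokernel a retract of an object of the orbit category. The proof uses no quasi-functors, no universal property of dg orbit categories and no theorems on Gorenstein projective modules. We also remove one hypothesis in the completed case. In a separate final section we show that the hypothesis on the triangulated hull holds as soon as the stable orbit category admits any triangulated structure.

## 1. Introduction

### 1.1. Setting

Categories and functors are linear over a field. Let $\mathcal E$ be an essentially small Frobenius category, $\mathcal P$ its subcategory of projective-injective objects, and $\underline{\mathcal E}$ its stable category. Let $F$ be an automorphism of the exact category $\mathcal E$.

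The *orbit category* $\mathcal E/F$ has the objects of $\mathcal E$, with morphisms and composition given by
$$(\mathcal E/F)(X,Y)=\bigoplus_{l\in\mathbb Z}\mathcal E(X,F^lY),\qquad (fg)_c=\sum_{a+b=c}F^b(f_a)\,g_b .$$
Suppose that, for all $X,Y$, we have $\mathcal E(X,F^lY)=0$ for $l\ll0$. Then replacing $\bigoplus$ by $\prod$ defines the *completed orbit category*. We call $l$ the *weight*. The projection from $\mathcal E$ to either category places morphisms in weight $0$.

Let $\mathcal A$ be the dg category of acyclic complexes with terms in $\mathcal P$. These are the complexes $A$ spliced from conflations $Z^nA\to A^n\to Z^{n+1}A$. Every object of $\mathcal E$ has the form $Z^0A$. The automorphism $F$ acts termwise on $\mathcal A$, and the dg orbit category $\mathcal B=\mathcal A/F$ has morphism complexes
$$\mathcal B(A,B)=\bigoplus_l\mathcal A(A,F^lB).$$
Keller's definition [K1], used in [NC], is $\operatorname{colim}_p\bigoplus_{n\ge0}\mathcal A(F^nA,F^pB)$. It gives the same result: since $F$ is invertible, its $p$-th term is $\bigoplus_{l\le p}\mathcal A(A,F^lB)$. See also [S, §2.2].

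The functor $Z^0$ identifies $H^0\mathcal B=(H^0\mathcal A)/F$ with $\underline{\mathcal E}/F$. The *triangulated hull* is $\mathcal H=H^0(\operatorname{pretr}\mathcal B)$. The hypothesis that $\underline{\mathcal E}/F$ is equivalent to its triangulated hull reads:

**(H)** The embedding $\underline{\mathcal E}/F\simeq H^0\mathcal B\to\mathcal H$ is an equivalence.

Under (H), we give $\underline{\mathcal E}/F$ the triangulation of $\mathcal H$.

### 1.2. The theorem

We treat two cases together.

* **Case (U).** $\mathcal O=\mathcal E/F$, and idempotents split in $\mathcal O$.
* **Case (C).** $\mathcal O$ is the completed orbit category, $\mathcal E$ is Krull–Schmidt, and for all $X,Y$ we have $\underline{\mathcal E}(X,F^lY)=0$ for $l\gg0$.

Let $\mathcal Q\subset\mathcal O$ be the full subcategory on the objects of $\mathcal P$. It is the orbit category of $\mathcal P$ in case (U), and the completed one in case (C). Define
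$$h:\mathcal O\to\operatorname{Mod}\mathcal Q,\qquad hX=\mathcal O(-,X)|_{\mathcal Q}.$$

A module lies in $\operatorname{gpr}\mathcal Q$ if it is the cokernel of a differential in an exact complex of finitely generated projectives which stays exact under $\operatorname{Hom}(-,P')$ for every finitely generated projective $P'$. The conflations of $\operatorname{gpr}\mathcal Q$ are the short exact sequences of such modules.

**Theorem 1.** *Assume* (H). *In both cases* (U) *and* (C), *the following hold.*

1. *The functor $h$ is fully faithful and takes values in $\operatorname{gpr}\mathcal Q$. Its essential image is closed under extensions in $\operatorname{Mod}\mathcal Q$, hence in $\operatorname{gpr}\mathcal Q$.*
2. *The induced exact structure makes $\mathcal O$ a Frobenius category and the projection $\mathcal E\to\mathcal O$ exact.*
3. *The canonical functor $\underline{\mathcal E}/F\to\underline{\mathcal O}$ is a triangle equivalence.*
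4. *In case* (C), *the category $\mathcal O$ is Krull–Schmidt.*

### 1.3. Previous work and what is new

Theorem 1 contains both main theorems of Nájera Chávez [NC, Introduction and §6]. In case (C), he also assumes that $\mathcal E(X,F^lX)=0$ for every indecomposable $X$ and every $l<0$. The completed version is applied to cluster algebras in [NC2].

His proof constructs a triangle functor $\underline{\mathcal E}/F\to\underline{\operatorname{gpr}}\,\mathcal Q$ from the 2-universal property of dg orbit categories with respect to quasi-functors. That property was stated by Keller [K1] and proved in detail by Fan, Keller and Qiu [FKQ].

More recently, Fan and Wu [FW, Appendix B] constructed orbit hulls in the wider setting of exact dg categories. They show that their construction preserves the Frobenius property and commutes with taking stable categories, up to idempotent completion. Their approach builds on the theory of exact dg categories. I know of no earlier proof of the theorems of [NC] that is simpler than the original.

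The main contribution here is the proof in §2. It makes the following replacements.

| Used in [NC] | Used here |
|---|---|
| Quasi-functors and the 2-universal property of dg orbit categories | The inclusion (1) |
| Chen's embedding theorem [Ch]; the induction functor and its effect on resolutions, Ext groups and Gorenstein projectives | Exactness weight by weight, and the cokernel formula (3) |
| The Frobenius structure of $\operatorname{gpr}\mathcal Q$, based on [AR], and a comparison of triangles in its stable category | The homotopy identity (5) |

I keep three ideas from [NC]: the restricted Yoneda functor, which goes back to [Ch]; splitting an idempotent to conclude extension closure; and proving locality of endomorphism rings from their weight $0$ parts.

Two further results are, to my knowledge, new. Lemma 2 removes the extra hypothesis in case (C). Theorem 3 shows that (H) is necessary for extension closure, and that any triangulated structure on $\underline{\mathcal E}/F$ implies (H). The proof of Theorem 1 occupies §§2–3 and does not use Theorem 3.

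### 1.4. Standard facts

Besides elementary homological algebra and ring theory, the proof of Theorem 1 uses only the following. The second and third are the background needed to state (H).

* **(F1)** An extension-closed full additive subcategory of an abelian category is exact [B, Lemma 10.20].
* **(F2)** In a Frobenius category, acyclic complexes of projectives are closed under shifts and mapping cones. The functor $Z^0$ is a triangle equivalence from their homotopy category to the stable category [KV, §1.5].
* **(F3)** The dg category $\operatorname{pretr}\mathcal B$ is obtained from $\mathcal B$ by adjoining shifts and iterated cones. A dg functor from $\mathcal B$ to the complexes over an additive category extends to $\operatorname{pretr}\mathcal B$. The extension preserves shifts and cones, so it induces a triangle functor on $H^0$ [BK], [K2, §4.5].
* **(F4)** Idempotents split in a Krull–Schmidt category, that is, an additive category in which every object is a finite sum of objects with local endomorphism rings [Kr2, Corollary 4.4].

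## 2. Proof of parts 1–3

Idempotents split in $\mathcal O$. In case (U) this is assumed. In case (C) it follows from (F4) and part 4, which is proved independently in §3.

### Step 1. What (H) says about complexes

For $A,B\in\mathcal A$, consider the inclusion
$$\mathcal B(A,B)^n=\bigoplus_l\prod_j\mathcal E(A^j,F^lB^{j+n})\ \subset\ \prod_j\mathcal O(A^j,B^{j+n}).\tag{1}$$
On both sides, composition is given by the same formula, and the differential is the graded commutator with the differentials of $A$ and $B$. So regarding a complex over $\mathcal P$ as a complex over $\mathcal Q$ defines a dg functor on $\mathcal B$. By (F3), it induces a triangle functor to the homotopy category of complexes over $\mathcal Q$:
$$\iota:\mathcal H\to K(\mathcal Q).$$

By (H), the cone in $\mathcal H$ of a morphism of $H^0\mathcal B$ is isomorphic to an object of $H^0\mathcal B$. Applying $\iota$ gives:

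> $(\star)$ Let $u:A\to B$ be a closed morphism of degree $0$ in $\mathcal B$. Its ordinary mapping cone over $\mathcal Q$ is homotopy equivalent, over $\mathcal Q$, to some $D\in\mathcal A$.

### Step 2. The embedding

For a conflation $X\to E\to Z$ of $\mathcal E$ and an object $W$, the sequences
$$\begin{aligned}
&0\to\mathcal O(W,X)\to\mathcal O(W,E)\to\mathcal O(W,Z),\\
&0\to\mathcal O(Z,W)\to\mathcal O(E,W)\to\mathcal O(X,W)
\end{aligned}\tag{2}$$
are exact, and their last maps are surjective if $W\in\mathcal P$. Indeed, this holds in each weight, because $F^l$ preserves conflations and $\mathcal P$. Sums and products of exact sequences of vector spaces are exact.

In particular, $h$ sends conflations of $\mathcal E$ to short exact sequences. By Yoneda's lemma, $\operatorname{Hom}(hP,hW)=\mathcal O(P,W)$ for $P\in\mathcal P$, and the finitely generated projective modules are the summands of the modules $hP$.

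Write $X=Z^0A$ with $A\in\mathcal A$. By (2), both $\mathcal O(X,W)$ and $\operatorname{Hom}(hX,hW)$ are the kernel of
$$\mathcal O(A^{-1},W)\to\mathcal O(A^{-2},W).$$
So $h$ is fully faithful. Also by (2), the complexes $hA$ and $\operatorname{Hom}(hA,hP)=\mathcal O(A,P)$ are exact for $P\in\mathcal P$. So $hX\in\operatorname{gpr}\mathcal Q$.

### Step 3. Closure under extensions

Let $0\to hY\to M\to hZ\to0$ be an exact sequence of modules. Choose $A,B\in\mathcal A$ with $Z^1A=Z$ and $Z^0B=Y$. Put $X=Z^0A$, so that $X\xrightarrow{i}A^0\to Z$ is a conflation. Then
$$\begin{aligned}
\operatorname{Ext}^1(hZ,hY)&=\operatorname{coker}\big(\mathcal O(A^0,Y)\xrightarrow{i^*}\mathcal O(X,Y)\big)\\
&=\bigoplus_l\underline{\mathcal E}(X,F^lY)\;=\;H^0\mathcal B(A,B).
\end{aligned}\tag{3}$$
The first equality holds because $hA^0$ is projective and $h$ is fully faithful. The second is computed weight by weight: a morphism of $\mathcal E$ with source $X$ factors through an injective exactly when it factors through $i$. In case (C) this computation gives a product, but only finitely many of its factors are nonzero. The third equality is (F2).

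Thus our extension is represented by a closed morphism $u:A\to B$ of degree $0$ in $\mathcal B$. This means that $M$ is the pushout of $hi$ along $hf$, where $f\in\mathcal O(X,Y)$ is the map induced by $u$ on $0$-cycles:
$$M\cong\operatorname{coker}\big(hX\xrightarrow{(hf,\,-hi)}hY\oplus hA^0\big).\tag{4}$$

Let $C$ be the mapping cone of $u$ over $\mathcal Q$:
$$C^n=B^n\oplus A^{n+1},\qquad d=\begin{pmatrix}d_B&u\\0&-d_A\end{pmatrix}.$$
We compute the cokernel of $hC^{-2}\to hC^{-1}$. Dividing $hB^{-1}\oplus hA^0$ by the image of $hB^{-2}$ leaves $hY\oplus hA^0$. The remaining map from $hA^{-1}$ is the surjection $hA^{-1}\to hX$ followed by $(hf,-hi)$. So (4) gives
$$M\cong\operatorname{coker}(hC^{-2}\to hC^{-1}).$$

By $(\star)$, there are a complex $D\in\mathcal A$, chain maps $\alpha:C\to D$ and $\beta:D\to C$ over $\mathcal Q$, and a homotopy $s$ with
$$1_C=\beta\alpha+sd+ds.\tag{5}$$
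Apply $h$ in degree $-1$ and pass to the cokernel $M$. There:

* $\beta\alpha$ induces a map factoring through $\operatorname{coker}(hD^{-2}\to hD^{-1})=h(Z^0D)$;
* $sd$ induces a map factoring through $hC^0$;
* $ds$ induces zero.

Hence $M$ is a retract of $h(Z^0D\oplus C^0)$. Since $h$ is fully faithful and idempotents split in $\mathcal O$, the module $M$ lies in the essential image of $h$. This proves part 1.

### Step 4. The Frobenius structure and the stable category

By (F1), $\mathcal O$ is exact, its conflations being the sequences that $h$ makes short exact. The projection is exact by Step 2.

Every $P\in\mathcal P$ is projective in $\mathcal O$, because $hP$ is a projective module. It is also injective, because (3) vanishes for $Y=P$. Every object $X=Z^0A$ has a deflation $A^{-1}\to X$ and an inflation $i:X\to A^0$ in $\mathcal O$. So there are enough projectives and enough injectives, and both classes consist of the summands of objects of $\mathcal Q$. This proves part 2.

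Since $i$ is an inflation into an injective of $\mathcal O$, the cokernel in (3) is $\underline{\mathcal O}(X,Y)$. So (3) also says that the canonical functor $\underline{\mathcal E}/F\to\underline{\mathcal O}$ is fully faithful. It is the identity on objects, hence an equivalence.

Finally, each $A\in\mathcal A$ is an acyclic complex of projectives in $\mathcal O$, with the same cycles as in $\mathcal E$. Let $K_{\rm ac}(\operatorname{proj}\mathcal O)$ be the homotopy category of all acyclic complexes of projectives in $\mathcal O$. Under $\underline{\mathcal E}/F\simeq H^0\mathcal B$, the canonical functor is therefore the composite
$$H^0\mathcal B\xrightarrow{\ \iota\ }K_{\rm ac}(\operatorname{proj}\mathcal O)\xrightarrow{\ Z^0\ }\underline{\mathcal O}.$$
The first arrow is a triangle functor by Step 1 and (H). The second is one by (F2), applied to $\mathcal O$. This proves part 3. ∎

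## 3. Proof of part 4

The projection is additive and is the identity on objects, so part 4 follows from the next lemma. The lemma is a completed analogue of a theorem of Camillo and Fuller [CF], which extends work of Gordon and Green: a finitely $\mathbb Z$-graded ring is local if its degree $0$ part is local.

**Lemma 2.** *Let $\mathcal O$ be the completed orbit category. If $\mathcal E(X,X)$ is local, then so is $R=\mathcal O(X,X)$.*

*Proof.* Choose $m\ge0$ such that $R$ vanishes in weights below $-m$. The objects $F^bX$, for $b\in\mathbb Z$, have local endomorphism rings. They are pairwise non-isomorphic, since otherwise $R$ would be nonzero in arbitrarily negative weights.

Let $u\in R$ have invertible component $u_0$. Consider the endomorphism $U$ of $W=\bigoplus_{b=-m}^0F^bX$ in $\mathcal E$ with entries
$$U_{cb}=F^b(u_{c-b}):F^bX\to F^cX.$$
Its diagonal entries are invertible and its other entries lie in the radical, so $U$ is invertible. Choose $v:X\to W$ such that $Uv$ is the inclusion of the summand $b=0$. Regard $v=(v_b)_{-m\le b\le0}$ as an element of $R$.

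For $-m\le c\le0$, the composition formula gives $(uv)_c=(Uv)_c$. Hence $uv=1-r$, where $r$ has only positive weights. The series $\sum_{n\ge0}r^n$ is finite in each weight and inverts $1-r$. So $u$ has a right inverse.

For arbitrary $u\in R$, one of $u_0$ and $1-u_0$ is invertible. Thus one of $u$ and $1-u$ has a right inverse. A nonzero ring with this property is local. ∎

Under the extra hypothesis of [NC], one can take $m=0$, and only the geometric series is needed. The proof of Theorem 1 is now complete.

## 4. Complement: any triangulation implies (H)

**Theorem 3.** *In case* (U) *or* (C), *the following are equivalent.*

* (a) *Hypothesis* (H) *holds.*
* (b) *The additive category $\underline{\mathcal E}/F$ admits some triangulated structure.*
* (c) *The essential image of $h$ is closed under extensions in $\operatorname{Mod}\mathcal Q$.*

Condition (b) requires no compatibility with the shift or the triangles of $\underline{\mathcal E}$. In particular, Theorem 1 holds even if "equivalent to its triangulated hull" is read as an abstract equivalence of categories.

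We use two more standard facts about modules over an essentially small triangulated category.

* **(F5)** Finitely presented modules are closed under kernels, cokernels and extensions [Fr].
* **(F6)** A module is cohomological if and only if it is flat, that is, a filtered colimit of representable modules [Kr1, Lemma 2.7], [BIK, Lemma 2.1].

*Proof.* Put $\mathcal T=H^0\mathcal A$ and $\mathcal S=H^0\mathcal B=\mathcal T/F$. The projection $\mathcal T\to\mathcal H$ comes from a dg functor, so it is a triangle functor. Hence $\mathcal S$ is closed under shifts in $\mathcal H$, up to isomorphism.

**(a) ⇒ (b)** is clear.

**(b) ⇒ (c).** Fix a triangulation $\Delta$ of $\mathcal S$. Let $A\to B\to C\to A[1]$ be a triangle of $\mathcal H$ with $A,B\in\mathcal S$. It suffices to show that $C$ is a retract of an object of $\mathcal S$. Applying $\iota$ then gives (5), which was the only consequence of (H) used in Step 3.

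The $\mathcal S$-module $N=\mathcal H(-,C)|_{\mathcal S}$ lies in an exact sequence
$$\mathcal S(-,A)\to\mathcal S(-,B)\to N\to\mathcal S(-,A[1])\to\mathcal S(-,B[1]).$$
So $N$ is finitely presented, by (F5) applied to $\Delta$.

Define an $\mathcal S$-module $L$ by $L(X)=N(X)[t,t^{-1}]$, where a morphism $f$ of weight $l$ acts as $t^lN(f)$. Setting $t=1$ gives an exact sequence
$$0\to L\xrightarrow{\,t-1\,}L\to N\to0.\tag{6}$$

The restriction of $N$ to $\mathcal T$ is cohomological. By (F6), it is a filtered colimit of modules $\mathcal T(-,W_j)$, by way of compatible morphisms $w_j:W_j\to C$. Consider the module maps
$$\mathcal S(-,W_j)\to L,\qquad (f_l)\mapsto\sum_l(w_jf_l)\,t^l.$$
Their colimit, evaluated at $X$, is in weight $l$ the bijection
$$\operatorname{colim}_j\mathcal T(X,F^lW_j)\cong\operatorname{colim}_j\mathcal T(F^{-l}X,W_j)\cong N(F^{-l}X)\cong N(X).$$
The last map comes from the canonical isomorphism $X\cong F^{-l}X$ in $\mathcal S$. So $L$ is a filtered colimit of representables, and is therefore cohomological for $\Delta$.

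Evaluate (6) on the doubly infinite sequence associated with a triangle of $\Delta$. This gives a short exact sequence of complexes, two of which are exact. The third is then exact too, so $N$ is cohomological for $\Delta$.

By (F6), $N$ is a filtered colimit of representables. Being finitely presented, it is a retract of some $\mathcal S(-,D)$. By Yoneda's lemma, there are an idempotent $e$ of $D$ and a morphism $\beta:D\to C$ such that
$$\beta_*:e\,\mathcal H(-,D)\to\mathcal H(-,C)$$
is bijective on the objects of $\mathcal S$. Both functors are cohomological on $\mathcal H$, so the five lemma shows that $\beta_*$ is bijective at $C$. Hence $1_C$ factors through $\beta$, as required.

**(c) ⇒ (a).** Given (c), the first three paragraphs of Step 4 apply without (H). So $\mathcal O$ is Frobenius and $\mathcal S\to\underline{\mathcal O}$ is an equivalence.

By (F3), $\iota$ sends the objects of $\mathcal H$ to iterated cones of shifts of complexes in $\mathcal A$. By (F2), these are acyclic in $\mathcal O$. We obtain a triangle functor $G=Z^0\iota:\mathcal H\to\underline{\mathcal O}$ whose restriction to $\mathcal S$ is an equivalence.

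The subcategory $\mathcal S$ is closed under shifts and generates $\mathcal H$, so the five lemma shows that $G$ is fully faithful. Since $G|_{\mathcal S}$ is already essentially surjective, every object of $\mathcal H$ is isomorphic to an object of $\mathcal S$. ∎
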